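\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dorb}{d_{\mathrm{orb}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}

\begin{document}

\title{Global coercivity and logarithmic drift for the Ginzburg-Landau vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, on the whole energy space, the renormalized Ginzburg-Landau energy is comparable to the squared distance to the orbit of the vortex of degree one. This removes the smallness assumption from the coercivity estimate of Gravejat, Pacherie and Smets. We also find the best constant in the limit of large energies. For the Gross-Pitaevskii flow, we deduce an orbital stability estimate for data of any size, and we prove that the vortex moves by at most $O(\sqrt{\log t})$ in time $t$. This rate is optimal. In particular, the vortex is not stable as a stationary solution, which answers a question of the same authors.
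\end{abstract}

\section{Introduction}

The planar Ginzburg-Landau equation
\begin{equation}
\label{eq:GL}
\Delta \Psi + (1 - |\Psi|^2) \Psi = 0
\end{equation}
has a smooth solution $V = \rho(r) e^{i \theta}$, whose profile $\rho$ increases from $0$ to $1$. This is the vortex of degree one. It is an equilibrium of the Gross-Pitaevskii equation
\begin{equation}
\label{eq:GP}
i \partial_t \Psi + \Delta \Psi + (1 - |\Psi|^2) \Psi = 0.
\end{equation}
The energy density $e(\Psi) := \frac12 |\nabla \Psi|^2 + \frac14 (1 - |\Psi|^2)^2$ is not integrable for $\Psi = V$. To get around this, Gravejat, Pacherie and Smets~\cite{GPS} considered the Hilbert space $H$ of the functions $\Psi \in L^2_{\rm loc}(\R^2, \C)$ for which
$$
\| \Psi \|_H^2 := \int_{\R^2} \big( |\nabla (\Psi \bar V)|^2 + (1 - |V|^2) |\nabla \Psi|^2 \big)
$$
is finite, the energy space $E := \{ \Psi \in H : 1 - |\Psi|^2 \in L^2 \}$ with the distance
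$$
d_E(\Psi_1, \Psi_2) := \| \Psi_1 - \Psi_2 \|_H + \big\| |\Psi_1|^2 - |\Psi_2|^2 \big\|_{L^2},
$$
and the renormalized energy
$$
\cE(\Psi) := \lim_{r \to + \infty} \int_{B_r} \big( e(\Psi) - e(V) \big).
$$
The distance to the vortex modulo the symmetries is
$$
\dorb(\Psi) := \inf_{a \in \R^2, \, \varphi \in \R} d_E \big( V, e^{- i \varphi} \Psi(\cdot + a) \big).
$$
We start from the following results. The second one is the main theorem of~\cite{GPS}.

\begin{extthm}[\cite{GPS}]
\label{thm:A}
$(i)$ The energy $\cE$ is well-defined on $E$, and both $E$ and $\cE$ are invariant under translations and constant phase shifts. Moreover $\cE \geq 0$, with equality only for the functions $e^{i \varphi} V(\cdot - a)$.

\noindent $(ii)$ There are $\kappa_0, d_0 > 0$ such that $\cE(\Psi) \geq \kappa_0 \, \dorb(\Psi)^2$ if $\Psi \in E$ and $\dorb(\Psi) < d_0$.

\noindent $(iii)$ Each $\Psi_0 \in E$ is the initial datum of a unique solution $t \mapsto \Psi_t$ to~\eqref{eq:GP} in $C^0(\R, \Psi_0 + H^1)$, and $\cE(\Psi_t)$ does not depend on $t$.
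\end{extthm}

The three parts build respectively on works of Mironescu~\cite{Mir}, del Pino, Felmer and Kowalczyk~\cite{DFK}, and Bethuel and Smets~\cite{BS}. Recently, Liu and Zhao~\cite[Section 5]{LZ} complemented $(ii)$ by showing that almost minimizing maps approach the orbit of $V$. These estimates concern small energies. Our main result is that coercivity needs no smallness at all.

\begin{thm}
\label{thm:main}
There exists $\kappa > 0$ such that every $\Psi \in E$ satisfies
\begin{equation}
\label{eq:main}
\kappa \, \dorb(\Psi)^2 \leq \cE(\Psi) \leq \kappa^{-1} \dorb(\Psi)^2.
\end{equation}
Moreover, there exists $C > 0$ such that every $\Psi \in E$ satisfies
\begin{equation}
\label{eq:six}
\dorb(\Psi) \leq \sqrt{6 \, \cE(\Psi)} + C \, \cE(\Psi)^{1/4},
\end{equation}
and the number $6$ cannot be replaced by a smaller one.
\end{thm}

A function with large energy may carry many vortices of both signs, arbitrarily far from one another. Theorem~\ref{thm:main} says that it can still be viewed as a single vortex, suitably centered, plus a remainder of the size predicted by its energy. By conservation of $\cE$, we obtain at once an orbital stability estimate for all initial data.

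\begin{thm}
\label{thm:orb}
For any $\Psi_0 \in E$ and any $t \in \R$, we have $\dorb(\Psi_t) \leq \kappa^{-1} \dorb(\Psi_0)$.
\end{thm}

We next study the motion along the orbit. Given $D > 0$, we call \emph{$D$-modulation} of a solution $\Psi_t$ a pair of measurable functions $a : \R \to \R^2$ and $\varphi : \R \to \R$, vanishing at $t = 0$, such that
$$
d_E \big( V, e^{- i \varphi(t)} \Psi_t(\cdot + a(t)) \big) \leq D \quad \text{for all } t \in \R.
$$
If $\delta > 0$ and $d_E(V, \Psi_0) \leq \delta$, then Theorem~\ref{thm:orb} and the continuity of the solution in time provide a piecewise constant $D$-modulation with $D = 2 \delta / \kappa$. For small $\delta$, parameters of class $C^1$ were constructed in~\cite[Proposition 4]{GPS}, with a speed of order $\delta$, and hence a displacement of order $\delta |t|$. We replace this linear bound by the optimal one. We also show that, for most times in $[0, T]$, the parameters are close to the explicit quantities
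$$
a_*(T) := \frac{1}{2 \pi} \int_{1 < |x| < T} (1 - |\Psi_0|^2) \frac{x}{|x|^2}, \qquad
\varphi_*(T) := \frac{1}{2 \pi} \int_{1 < |x| < T} \operatorname{Im}(\bar \Psi_0 \nabla \Psi_0) \cdot \frac{x}{|x|^2}.
$$

\begin{thm}
\label{thm:drift}
For each $D_0 > 0$, there exists $C > 0$ such that any $D$-modulation of any solution, with $D \leq D_0$, satisfies
\begin{equation}
\label{eq:drift}
|a(t)| + |e^{i \varphi(t)} - 1| \leq C D \sqrt{\log(2 + |t|)}
\end{equation}
for all $t \in \R$, and
\begin{equation}
\label{eq:law}
\frac1T \int_0^T \exp \bigg( \frac{|a(t) - a_*(T)|^2 + |e^{i \varphi(t)} - e^{i \varphi_*(T)}|^2}{C D^2} \bigg) dt \leq 2
\end{equation}
for all $T \geq 2$.
\end{thm}

It is asked in~\cite{GPS} whether $V$ itself is stable, rather than just its orbit. The answer is negative, but the instability is very slow: perturbations of size $\delta$ need a time of order $\exp(c / \delta^2)$ to become of order one.

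\begin{thm}
\label{thm:instab}
There exist positive constants $c$, $C$, $\delta_0$ and $T_0$ with the following properties.

\noindent $(i)$ If $d_E(V, \Psi_0) \leq \delta \leq 1$, then $d_E(V, \Psi_t) \leq C \delta \sqrt{\log(2 + |t|)}$ for all $t \in \R$.

\noindent $(ii)$ For $0 < \delta \leq \delta_0$ and $T \geq T_0$, there is $\Psi_0 \in V + C_c^\infty$ such that $d_E(V, \Psi_0) \leq \delta$ and
$$
\sup_{0 \leq t \leq T} d_E(V, \Psi_t) \geq c \min \big\{ 1, \delta \sqrt{\log T} \big\}.
$$

\noindent $(iii)$ Let $g \geq 1$ be non-decreasing, with $g(t) = o(\sqrt{\log t})$ as $t \to + \infty$. There are data with $\| \Psi_0 - V \|_{H^1}$ arbitrarily small such that, for any modulation,
$$
\limsup_{t \to + \infty} \frac{|a(t)|}{g(t)} = + \infty \quad \text{and} \quad \limsup_{t \to + \infty} d_E(V, \Psi_t) = + \infty.
$$

\noindent $(iv)$ If $s > 0$ and $\| (1 + |x|^2)^{s/2} (\Psi_0 - V) \|_{H^1} \leq \delta \leq 1$, then, with $C_s$ depending only on $s$,
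$$
\sup_{T > 0} \frac1T \int_0^T d_E(V, \Psi_t)^2 \, dt \leq C_s \delta^2.
$$
\end{thm}

We leave two questions open. The constant $\kappa$ is not explicit. We also do not know whether, for the localized perturbations in $(iv)$, the time average can be replaced by a supremum. The dispersive theory of the equation linearized at $V$, developed in~\cite{CGP, LSS}, may be relevant to the second question. It is not used here.

\medskip

Throughout, $B_r$ is the disc of radius $r$ centered at the origin, $\langle x \rangle := (1 + |x|^2)^{1/2}$, $x^\perp := (- x_2, x_1)$ and $\nabla^\perp := (- \partial_2, \partial_1)$. Translates are written $f^a := f(\cdot - a)$, and integrals without a domain are over $\R^2$. We set $\langle z, z' \rangle := \operatorname{Re}(z \bar z')$ for complex numbers, and
$$
\eta(\Psi) := 1 - |\Psi|^2, \qquad j(\Psi) := \langle i \Psi, \nabla \Psi \rangle.
$$
The basic properties of $V$, $H$ and $E$ that we need are listed in Appendix~\ref{sec:app}.

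\section{Strategy for the proofs}

This section states the intermediate results, indicates where their ingredients come from, and derives the theorems from them. The intermediate results are proved in Sections~\ref{sec:center} to~\ref{sec:waves}.

\subsection{Concerning large energies}

We compare $\cE$ with a functional whose density is non-negative. Fix a smooth, radial, radially non-increasing function $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Set $\chi_R := \chi(\cdot / R)$, $\gamma := 1 - \chi_{1/2}$, and
$$
Y := \gamma \frac{x}{|x|^2}, \qquad A := Y^\perp, \qquad \beta := \frac{\dv Y}{2 \pi} = \frac{\curl A}{2 \pi}.
$$
Then $A = \nabla \theta$ outside $B_1$, and $\beta$ is a radial probability density on $B_1$. With $\beta_L := L^{-2} \beta(\cdot / L)$, the truncated fields $Y_R := \chi_R Y$ satisfy
\begin{equation}
\label{eq:divY}
\dv Y_R = 2 \pi (\beta - \beta_{2R}) \quad \text{for } R \geq 1.
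\end{equation}
We write $\nabla_A := \nabla - i A$ and define
$$
\cF(\Psi) := \int \Big( \frac12 |\nabla_A \Psi|^2 + \frac14 \eta(\Psi)^2 \Big).
$$
By Lemma~\ref{lem:norms}, $E$ is the set of functions in $H^1_{\rm loc}$ for which $\cF$ is finite, and
\begin{equation}
\label{eq:dF}
\Big| d_E(V, \Psi) - \| \nabla_A \Psi \|_{L^2} - \| \eta(\Psi) \|_{L^2} \Big| \leq C \big( 1 + \| \eta(\Psi) \|_{L^2}^{1/2} \big).
\end{equation}
In particular, $\cF$ and $d_E(V, \cdot)$ are bounded on the same sets. Expanding $|\nabla_A \Psi|^2$ gives
\begin{equation}
\label{eq:EF}
\cF(\Psi) = \cE(\Psi) + c_0 - \frac12 \int |A|^2 \eta(\Psi) - \lim_{r \to + \infty} \int_{B_r} A \cdot \big( j(\Psi) - A \big),
\end{equation}
where $c_0 := \int (e(V) - |A|^2/2)$ is finite.

The last term in~\eqref{eq:EF} can be of the same order as $\cF(\Psi)$, as happens for $\Psi = V^a$ with $|a|$ large. The key point is that, after a suitable translation, it has the favourable sign up to lower order terms.

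\begin{prop}
\label{prop:center}
There exists $C > 0$ such that, for any $\Psi \in E$, some $a \in \R^2$ satisfies
$$
\cF \big( \Psi(\cdot + a) \big) \leq \cE(\Psi) + C \big( 1 + \cF(\Psi) \big)^{3/4}.
$$
\end{prop}

Vortices are usually located through the ball constructions of Jerrard~\cite{Jer} and Sandier~\cite{San}, or through the refined Jacobian estimates of Jerrard and Spirn~\cite{JS}. We argue differently. As a function of $a$, the integral to be bounded from below is essentially a local average of the stream function $h$ of the current, an object familiar from~\cite[Chapter I]{BBH}. We take for $a$ a maximum point of this average. Since circulation is quantized, $e^h$ is the modulus of a single-valued function which is holomorphic away from the vortex cores and behaves like $1/z$ at infinity. Cauchy's formula then bounds the maximum of $h$ from below. The passage to a holomorphic function is the device of Aharonov and Casher~\cite{AC}, and the last step imitates Painlev\'e's bound of analytic capacity by length.

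\subsection{Concerning small energies}

On bounded subsets of $E$, the current can be described more precisely.

\begin{lem}
\label{lem:current}
Let $\Psi = V + \eps \in E$ with $d_E(V, \Psi) \leq D \leq D_0$, and set
$$
n := \eta(\Psi) - \eta(V), \qquad m := j(\Psi) - j(V), \qquad p := m + n A.
$$
The following statements hold with $C$ depending only on $D_0$.

\noindent $(i)$ $\| p \|_{L^2 + L^{4/3}} + \| m \|_{L^2 + L^{4/3}} \leq C D$.

\noindent $(ii)$ $p = \nabla \Phi + q$, where $\Phi \in H^1_{\rm loc}(\R^2, \R)$ and $\| q \|_{L^1} \leq C D$.

\noindent $(iii)$ For any $R \geq 1$,
$$
\bigg| 1 + \int \beta_{2R} \, \eps e^{- i \theta} - \exp \Big( \frac{i}{2 \pi} \int m \cdot Y_R \Big) \bigg| \leq C D.
$$
\end{lem}

The proof rests on a version, uniform on bounded sets, of G\'erard's decomposition of finite energy functions~\cite{Ger}. This decomposition was adapted to small perturbations of $V$ in~\cite{GPS}. Writing a current as a gradient plus an integrable field is also the way the momentum is defined in~\cite{CM}.

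Statement $(ii)$ makes the last term in~\eqref{eq:EF} weakly continuous on bounded sets. This leads to the next proposition. As mentioned above, a result of this kind was obtained in~\cite{LZ}. We include a short proof in the space $E$.

\begin{prop}
\label{prop:compact}
If $\Psi_k \in E$ and $\cE(\Psi_k) \to 0$, then $\dorb(\Psi_k) \to 0$.
\end{prop}

\subsection{Concerning global coercivity and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi \in E$, and write $\cE = \cE(\Psi)$ and $\cF_* := \inf_a \cF(\Psi(\cdot + a))$. Applying Proposition~\ref{prop:center} to translates that approach this infimum gives $\cF_* \leq \cE + C (1 + \cF_*)^{3/4}$. By Young's inequality, $1 + \cF_* \leq C (1 + \cE)$, and therefore
\begin{equation}
\label{eq:Fstar}
\cF_* \leq \cE + C (1 + \cE)^{3/4}.
\end{equation}
We insert this bound in~\eqref{eq:dF} and use $(x + y)^2 \leq 6 (x^2/2 + y^2/4)$ to obtain
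\begin{equation}
\label{eq:large}
\dorb(\Psi) \leq \sqrt{6 \cF_*} + C (1 + \cF_*)^{1/4} \leq \sqrt{6 \cE} + C (1 + \cE)^{1/4}.
\end{equation}
By Proposition~\ref{prop:compact}, there is $0 < e_0 \leq 1$ such that $\cE \leq e_0$ implies $\dorb(\Psi) < d_0$. In this range, the lower bound in~\eqref{eq:main} and estimate~\eqref{eq:six} follow from Theorem~\ref{thm:A} $(ii)$. When $\cE \geq e_0$, both follow from~\eqref{eq:large}.

For the upper bound, write $\Psi = V + \eps$ and $n = \eta(\Psi) - \eta(V)$. Equation~\eqref{eq:GL} gives
$$
e(\Psi) - e(V) = \dv \langle \nabla V, \eps \rangle + \frac12 \big( |\nabla \eps|^2 - \eta(V) |\eps|^2 \big) + \frac{n^2}{4}.
$$
The function $\rho' |\eps|$ is integrable by~\eqref{eq:decay} and~\eqref{eq:hardy}. Hence the flux of $\langle \nabla V, \eps \rangle$ through $\partial B_r$ tends to $0$ along a sequence $r \to + \infty$. Outside $B_1$, the function $\tilde \eps := \eps e^{- i \theta}$ satisfies $|\nabla \tilde \eps| = |\nabla_A \eps|$ and
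$$
|\nabla \eps|^2 - \eta(V) |\eps|^2 = |\nabla \tilde \eps|^2 + \frac{2}{r^2} \langle i \tilde \eps, \partial_\theta \tilde \eps \rangle + O(r^{-4}) |\eps|^2.
$$
Expanding in Fourier series shows that $\int_0^{2 \pi} \langle i \tilde \eps, \partial_\theta \tilde \eps \rangle \, d\theta \leq \int_0^{2 \pi} |\partial_\theta \tilde \eps|^2 \, d\theta$. With~\eqref{eq:hardy}, we get
$$
\cE(\Psi) \leq C \| \eps \|_H^2 + \frac14 \| n \|_{L^2}^2 \leq C d_E(V, \Psi)^2.
$$
It remains to minimize over translations and phase shifts.

To see that $6$ is optimal, choose a non-zero function $0 \leq w \in C_c^\infty(\R)$, dilated so that $\| 2 w + w^2 \|_{L^2(\R)} = 2 \| w' \|_{L^2(\R)}$. Set $\Psi^{(L)} := (\rho(r) + w(r - L)) e^{i \theta}$ and $\lambda := 2 \pi L \| w' \|_{L^2(\R)}^2$. As $L \to + \infty$,
$$
\big\| \nabla |\Psi^{(L)}| \big\|_{L^2}^2 \sim \lambda, \qquad \| \eta(\Psi^{(L)}) \|_{L^2}^2 \sim 4 \lambda, \qquad \cE(\Psi^{(L)}) \sim \frac{3 \lambda}{2}.
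$$
The first two quantities are invariant under the symmetries, and $|\nabla_A \Psi| \geq |\nabla |\Psi||$ for any $\Psi$. Thus~\eqref{eq:dF} yields $\dorb(\Psi^{(L)}) \geq (3 + o(1)) \sqrt{\lambda} = (1 + o(1)) (6 \cE(\Psi^{(L)}))^{1/2}$.
\end{proof}

\subsection{Concerning the drift and Theorem~\ref{thm:drift}}
\label{sub:drift}

Fix a solution and a $D$-modulation, with $D \leq D_0$. Here and in Sections~\ref{sec:conserved} and~\ref{sec:waves}, constants may depend on $D_0$. We set
$$
n_t := \eta(\Psi_t) - \eta(V^{a(t)}), \qquad m_t := j(\Psi_t) - j(V^{a(t)}),
$$
and $\| f \|_* := \| f \|_{L^2} + \| f \|_{L^4}$. By Lemma~\ref{lem:current} $(i)$, any vector field $f$ satisfies
\begin{equation}
\label{eq:Gamma}
\Gamma_t(f) := \Big| \int n_t f \Big| + \Big| \int m_t \cdot f \Big| \leq C D \| f \|_*.
\end{equation}
For $R \geq R' \geq 1$ and $b \in \R^2$, we also have
\begin{equation}
\label{eq:Y}
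\| Y_R \|_*^2 \leq C \log(2 R), \quad \| Y_R - Y_{R'} \|_*^2 \leq C \log \frac{2 R}{R'}, \quad \| Y_R^b - Y_R \|_*^2 \leq C \log(2 + |b|).
\end{equation}
The first two bounds are immediate. For the third one, we use $|Y_R| \leq C \langle x \rangle^{-1}$ in $B_{4 + 2 |b|}$, and $|\nabla Y_R| \leq C \langle x \rangle^{-2}$ outside this disc.

We correct the position and the phase by
$$
\Xi_R(t) := \frac{1}{2 \pi} \int n_t \, Y_R^{a(t)}, \qquad \Theta_R(t) := \frac{1}{2 \pi} \int m_t \cdot Y_R^{a(t)}.
$$
In view of~\eqref{eq:Gamma} and~\eqref{eq:Y},
\begin{equation}
\label{eq:XiTheta}
|\Xi_R(t)| + |\Theta_R(t)| \leq C D \sqrt{\log(2 R)}.
\end{equation}
The corrected parameters are almost conserved.

\begin{prop}
\label{prop:conserved}
For $T \geq 2$ and $|t| \leq T$, we have
$$
\big| a(t) + \Xi_T(t) - \Xi_T(0) \big| + \big| e^{i (\varphi(t) + \Theta_T(t))} - e^{i \Theta_T(0)} \big| \leq C D.
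$$
\end{prop}

For the position, we use the evolution law of the vorticity, as in the derivations of the point vortex dynamics~\cite{CJ, LX, BJS}. Here it is tested at a length scale comparable to the time $T$.

Proposition~\ref{prop:conserved} and~\eqref{eq:XiTheta} prove~\eqref{eq:drift}. When $a$ and $\varphi$ are continuous and $D$ is small, they give the same bound for $|\varphi(t)|$. Indeed, the continuous function $\varphi + \Theta_T - \Theta_T(0)$ vanishes at $0$ and stays within $O(D)$ of $2 \pi \Z$ on $[- T, T]$. Applying~\eqref{eq:drift} to the solution $t \mapsto e^{- i \varphi(s)} \Psi_{s + t}(\cdot + a(s))$, we also get
\begin{equation}
\label{eq:increment}
|a(t) - a(s)| \leq C D \sqrt{\log(2 + |t - s|)}.
\end{equation}

To obtain~\eqref{eq:law}, we show that the corrections are of size $O(D)$ at most times. The reason is that long waves obey an almost linear dispersive equation (see~\cite{BDS} for a constant background), so that they do not remain at the same place.

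\begin{prop}
\label{prop:waves}
Let $f_r := Y_{2r} - Y_r$. For $1 \leq r \leq T$ and $b \in \R^2$, we have
$$
\frac1T \int_0^T \Gamma_t(f_r^b)^2 \, dt \leq C D^2 \Big( \frac{r}{T} + r^{-1/4} \Big).
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Only~\eqref{eq:law} is left. Set $b := a_*(T)$ and
$$
X(t) := D^{-1} \big( |a(t) - b| + |e^{i \varphi(t)} - e^{i \varphi_*(T)}| \big).
$$
Since $\eta(V)$ is radial and $j(V) \cdot x = 0$, estimate~\eqref{eq:Gamma} shows that $a_*(T) = \Xi_T(0) + O(D)$ and $\varphi_*(T) = \Theta_T(0) + O(D)$. For $0 \leq t \leq T$, Proposition~\ref{prop:conserved} and~\eqref{eq:Y} then give
$$
X(t) \leq C + D^{-1} \Gamma_t \big( Y_T^{a(t)} \big) \leq C + D^{-1} \Gamma_t(Y_T^b) + C \sqrt{\log(2 + D_0 X(t))}.
$$
Absorbing the last term, we obtain $X(t) \leq C + 2 D^{-1} \Gamma_t(Y_T^b)$.

Let $L \geq 2$, and let $\mathcal{R}$ be the set of powers of $2$ in $[L, T/L]$. If $\mathcal{R}$ is empty, then $T < 2 L^2$. Otherwise, its extreme elements satisfy $r_- < 2 L$ and $T/L < 2 r_+ \leq T$, and
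$$
Y_T - \sum_{r \in \mathcal{R}} f_r = Y_{r_-} + (Y_T - Y_{2 r_+}).
$$
In both cases, $\| Y_T - \sum_{\mathcal{R}} f_r \|_* \leq C \sqrt{\log L}$ by~\eqref{eq:Y}. Therefore
$$
X(t) \leq C \sqrt{\log L} + X_L(t), \quad \text{where} \quad X_L(t) := \frac{2}{D} \sum_{r \in \mathcal{R}} \Gamma_t(f_r^b).
$$
By Proposition~\ref{prop:waves}, the norm of $X_L$ in $L^2([0, T], dt/T)$ is at most
$$
C \sum_{r \in \mathcal{R}} \big( (r/T)^{1/2} + r^{-1/8} \big) \leq C L^{-1/8}.
$$
Chebyshev's inequality shows that $X \leq C \sqrt{\log L} + 1$ outside a subset of $[0, T]$ of measure at most $C T L^{-1/4}$. As $L$ is arbitrary, this means that
$$
\big| \{ t \in [0, T] : X(t) > \lambda \} \big| \leq C T e^{- \lambda^2 / C} \quad \text{for all } \lambda > 0.
$$
Integrating in $\lambda$ gives~\eqref{eq:law} with a larger constant.
\end{proof}

\subsection{Concerning instability and Theorem~\ref{thm:instab}}

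The instability comes from the fact that $x / |x|^2$ is not square integrable at infinity, so that $a_*(T)$ need not be bounded.

\begin{proof}[Proof of Theorem~\ref{thm:instab}]
By Lemma~\ref{lem:centers}, any $D$-modulation with $D \leq D_0$ satisfies
\begin{equation}
\label{eq:twosided}
c \min \{ 1, |a(t)| \} - D \leq d_E(V, \Psi_t) \leq C \big( D + |a(t)| + |e^{i \varphi(t)} - 1| \big).
\end{equation}
Taking $D = 2 \delta / \kappa$, we deduce $(i)$ from~\eqref{eq:drift}.

In case $(iv)$, the perturbation $\eps := \Psi_0 - V$ satisfies
$$
|\eta(\Psi_0) - \eta(V)| + |j(\Psi_0) - j(V)| \leq C (1 + |\eps|) (|\eps| + |\nabla \eps|).
$$
Since $\langle x \rangle^{- 1 - s} \in L^2$, we get $|a_*(T)| + |\varphi_*(T)| \leq C_s \delta$. We also have $d_E(V, \Psi_0) \leq C \delta$. The conclusion follows from~\eqref{eq:twosided}, together with~\eqref{eq:law} for $T \geq 2$ and~\eqref{eq:drift} for $T \leq 2$.

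For the two other statements, take $\alpha \in H^1(\R)$, real-valued, vanishing on $(- \infty, 0]$ and with small norm. Set
$$
n := \alpha(\log |x|) \frac{x_1}{|x|^2}, \qquad \Psi_0 := (\rho^2 - n)^{1/2} e^{i \theta}.
$$
The function $n$ vanishes in $B_1$, and $\| n \|_{H^1} + \| n \|_{L^\infty} \leq C \| \alpha \|_{H^1}$. Since $\rho \geq \rho(1) > 0$ outside $B_1$, it follows that $\| \Psi_0 - V \|_{H^1} + d_E(V, \Psi_0) \leq C \| \alpha \|_{H^1}$. Moreover $\eta(\Psi_0) = \eta(V) + n$, so that
$$
a_*(T) = \Big( \frac12 \int_0^{\log T} \alpha(s) \, ds, \, 0 \Big).
$$
Fix $0 \leq \alpha_0 \in C_c^\infty((0, 1))$ with integral $2$. The functions $\alpha_T(s) := (\log T)^{-1/2} \alpha_0(s / \log T)$, for $T \geq 2$, are bounded in $H^1(\R)$. Note also that, by~\eqref{eq:law}, each interval $[T/2, T]$ contains a time $t$ with
\begin{equation}
\label{eq:goodtime}
|a(t)| \geq |a_*(T)| - C D.
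\end{equation}

For $(ii)$, take $\alpha = c_1 \delta \alpha_T$, with $c_1$ a small universal constant, and $D = 2 \delta / \kappa$. Then $|a_*(T)| = c_1 \delta \sqrt{\log T}$. We conclude by~\eqref{eq:goodtime} and~\eqref{eq:twosided}, if $T_0$ is large and $\delta_0$ is small.

For $(iii)$, choose $T_k \to + \infty$ with $g(T_k) \leq 4^{-k} \sqrt{\log T_k}$. Take $\alpha = \delta \sum_{k \geq 1} 2^{-k} \alpha_{T_k}$, with $\delta > 0$ arbitrarily small. All the terms being non-negative, $|a_*(T_k)| \geq \delta 2^k g(T_k)$. The times $t_k \in [T_k/2, T_k]$ given by~\eqref{eq:goodtime} satisfy $|a(t_k)| / g(t_k) \to + \infty$. Finally, $d_E(V, \Psi_{t_k}) \to + \infty$ by Lemma~\ref{lem:centers} $(i)$ and~\eqref{eq:dF}.
\end{proof}

\section{Choice of the center - Proof of Proposition~\ref{prop:center}}
\label{sec:center}

Set $N := 1 + \cF(\Psi)$. In the first three steps, we assume that $\Psi$ is smooth and equal to $e^{i (\theta + \alpha)}$ outside a compact set, for some constant $\alpha$. After a phase shift, $\alpha = 0$.

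\medskip
\noindent \textbf{Step 1.} \emph{The stream function.}
Identify $\C$ with $\R^2$ and let $\Pi(z) := \gamma(2 z) z / |z|$. This map is smooth, has a bounded differential and commutes with rotations. Set
$$
v := \Pi(\Psi), \qquad J := j(v), \qquad K := \{ |\Psi| \leq 1/2 \}.
$$
Then $|v| \leq 1$, and $|v| = 1$ on the open set $K^c$, where therefore $\nabla v = i J v$. Since $\Pi$ commutes with rotations, $\nabla_A v = d\Pi(\Psi) \nabla_A \Psi$. We also have $\eta(\Psi) \geq 3/4$ on $K$, and $J - A = \langle i v, \nabla_A v \rangle - (1 - |v|^2) A$. It follows that
\begin{equation}
\label{eq:vbounds}
|K| + \| \nabla_A v \|_{L^2}^2 + \| J - A \|_{L^2}^2 \leq C N, \qquad \int |\nabla v - i J v| \leq 2 \int_K |\nabla v| \leq C N.
\end{equation}

As $J = A$ near infinity, the smooth function $\mu := (2 \pi)^{-1} \curl J$ has compact support and integral $1$. Define
$$
h := - \log |\cdot| * \mu, \qquad h_0 := - \log |\cdot| * \beta.
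$$
We have $A = - \nabla^\perp h_0$ and, at infinity,
$$
h = - \log |x| + O(|x|^{-1}), \qquad \nabla h = - \frac{x}{|x|^2} + O(|x|^{-2}).
$$
Testing the equation $- \Delta (h - h_0) = \curl (J - A)$ against $h - h_0$ gives
\begin{equation}
\label{eq:gradh}
\| \nabla (h - h_0) \|_{L^2} \leq \| J - A \|_{L^2} \leq C \sqrt{N}.
\end{equation}
By the mean value property, the fixed function $h_0 - h_0 * \beta$ vanishes outside $B_2$. Applying the inequality $\| f - f * \beta \|_{L^2} \leq \| \nabla f \|_{L^2}$ to $f = h - h_0$, we obtain
\begin{equation}
\label{eq:hosc}
\| h - h * \beta \|_{L^2}^2 \leq C N.
\end{equation}

\medskip
\noindent \textbf{Step 2.} \emph{A lower bound for its maximum.}
The function $h * \beta$ tends to $- \infty$ at infinity. Let $a$ be a point where it is maximal. We claim that
\begin{equation}
\label{eq:max}
(h * \beta)(a) \geq - \log N - C.
\end{equation}
Set $M := (h * \beta)(a) + 1$. On the set $\{ h > M \}$ we have $h - h * \beta > 1$, so this set has measure at most $C N$ by~\eqref{eq:hosc}. Since $\nabla h_0$ is bounded, we deduce from~\eqref{eq:gradh} that
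\begin{equation}
\label{eq:level}
\int_{\{ h > M \}} |\nabla h| \leq C N.
\end{equation}
The field $J + \nabla^\perp h$ is curl-free and is $O(|x|^{-2})$ at infinity. It is thus the gradient of a smooth function $\phi$ tending to $0$ at infinity. With $\bar \partial := (\partial_1 + i \partial_2)/2$, this reads
$$
2 \bar \partial (h + i \phi) = i (J_1 + i J_2).
$$
Consider the Lipschitz function $G := \bar v \, e^{\min \{ h, M \} + i \phi}$. Almost everywhere,
$$
2 \bar \partial G = e^{\min \{ h, M \} + i \phi} \Big( (\partial_1 + i J_1) \bar v + i (\partial_2 + i J_2) \bar v - 2 \bar v \, \mathbf{1}_{\{ h > M \}} \bar \partial h \Big).
$$
Hence $\int |\bar \partial G| \leq C N e^M$ by~\eqref{eq:vbounds} and~\eqref{eq:level}. On the other hand, $z G(z) \to 1$ as $z = x_1 + i x_2$ tends to infinity, so that
$$
\int_{B_r} \bar \partial G = \frac{1}{2 i} \oint_{\partial B_r} G \, dz \longrightarrow \pi.
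$$
Therefore $\pi \leq C N e^M$, which is~\eqref{eq:max}.

\medskip
\noindent \textbf{Step 3.} \emph{Conclusion in the smooth case.}
Identity~\eqref{eq:EF} for $\Psi(\cdot + a)$ and the invariance of $\cE$ give
\begin{equation}
\label{eq:EFa}
\cF \big( \Psi(\cdot + a) \big) \leq \cE(\Psi) + C \sqrt{N} - \int A^a \cdot (J - A^a) + \int |A^a| \, |j(\Psi) - J|.
\end{equation}
Since $J - A^a = O(|x|^{-2})$, we can integrate by parts and use~\eqref{eq:max} to find
$$
\int A^a \cdot (J - A^a) = 2 \pi \int h_0^a (\mu - \beta^a) = 2 \pi (h * \beta)(a) - 2 \pi \int h_0 \beta \geq - 2 \pi \log N - C.
$$
Next, $J = \gamma(2 \Psi)^2 |\Psi|^{-2} j(\Psi)$, whence
$$
|j(\Psi) - J| \leq C \big| 1 - |\Psi| \big| \, |\nabla \Psi| \leq C \big( |\eta(\Psi)|^{1/2} |\nabla_A \Psi| + |\eta(\Psi)| \, |A| \big).
$$
As $A \in L^4$, H\"older's inequality bounds the last integral in~\eqref{eq:EFa} by $C N^{3/4}$. This proves the proposition under our additional assumption.

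\medskip
\noindent \textbf{Step 4.} \emph{The general case.}
We truncate $\Psi$ along well-chosen circles, as in~\cite[Section 4]{GPS}. The function $u := \Psi e^{- i \theta}$ has finite energy outside $B_1$. Hence there are radii $R_k \to + \infty$ such that the trace of $u$ on $\partial B_{R_k}$ is in $H^1$ and $R_k \int_{\partial B_{R_k}} e(u) \to 0$. On these circles, the oscillation of $u$ tends to $0$ and $|u|$ tends uniformly to $1$. For large $k$, we can thus write $u = (1 + \varrho_k(\theta)) e^{i (\alpha_k + \vartheta_k(\theta))}$ there, with $\alpha_k \in \R$ and periodic functions satisfying
$$
\| \varrho_k \|_{H^1(0, 2 \pi)} + \| \vartheta_k \|_{H^1(0, 2 \pi)} + R_k \| \varrho_k \|_{L^2(0, 2 \pi)} \to 0.
$$
Let $\Psi_k := \Psi$ in $B_{R_k}$. Outside this disc, let $\Psi_k := u_k e^{i \theta}$, with
$$
u_k := (1 + \chi_{R_k} \varrho_k) \, e^{i (\alpha_k + \chi_{R_k} \vartheta_k)}.
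$$
Then $\int_{B_{R_k}^c} e(u_k) \to 0$, so that $\cF(\Psi_k) \to \cF(\Psi)$. Outside $B_{R_k}$, we have
$$
e(\Psi_k) - \frac12 |A|^2 = e(u_k) + A \cdot j(u_k) - \frac12 |A|^2 \eta(u_k).
$$
The right-hand side vanishes outside $B_{2 R_k}$, and the $L^2$-norm of $A$ on $B_{2 R_k} \setminus B_{R_k}$ is bounded. The right-hand side therefore tends to $0$ in $L^1(B_{R_k}^c)$, and $\cE(\Psi_k) \to \cE(\Psi)$. Adding to $\Psi_k$ a sufficiently small element of $H_0^1(B_{3 R_k})$, we can make it smooth while keeping these two limits and the convergence $\Psi_k \to \Psi$ in $H^1_{\rm loc}$.

Step 3 provides points $a_k$ for the functions $\Psi_k$. Both $\cF(\Psi_k)$ and $\cF(\Psi_k(\cdot + a_k))$ are bounded, so $(a_k)$ is bounded by Lemma~\ref{lem:centers} $(i)$. Along a subsequence, $a_k \to a$ and $\cF(\Psi(\cdot + a)) \leq \liminf \cF(\Psi_k(\cdot + a_k))$. This ends the proof. \qed

\section{Structure of the current - Proofs of Lemma~\ref{lem:current} and Proposition~\ref{prop:compact}}

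We first give the uniform version of the decomposition in~\cite{Ger}.

\begin{lem}
\label{lem:lift}
Let $u \in H^1_{\rm loc}(\R^2, \C)$ satisfy $\| \nabla u \|_{L^2} + \| 1 - |u| \|_{L^2} \leq \nu \leq \nu_0$. Then $u = e^{i \phi} + w$, where $\phi$ is smooth and real-valued, $\| \nabla \phi \|_{L^2} \leq 2 \nu$ and $\| w \|_{L^2} \leq C(\nu_0) \nu$.
\end{lem}

\begin{proof}
Since $u \in L^2 + L^\infty$, we can define $u_\ell := e^{\ell^2 \Delta} u$ for $\ell > 0$, and
$$
\omega(\ell) := \ell^{-1} \| u - u_\ell \|_{L^2} + \ell \| \nabla u_\ell \|_{L^\infty}.
$$
We estimate the first term by Plancherel's theorem, and the second one by Fourier inversion and the Cauchy-Schwarz inequality. This gives
$$
\omega(\ell)^2 \leq C \int \min \Big\{ \ell |\xi|, \frac{1}{\ell |\xi|} \Big\} \, |\widehat{\nabla u}(\xi)|^2 \, d\xi,
\quad \text{so that} \quad \int_0^{+ \infty} \omega(\ell)^2 \, \frac{d\ell}{\ell} \leq C \nu^2.
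$$
Given $L \geq 2$, there is thus $\ell \in [L, L^2]$ with $\omega(\ell) \leq C \nu / \sqrt{\log L}$. Comparing $|1 - |u_\ell||$ with its averages on discs of radius $\ell$, we find
$$
\big\| 1 - |u_\ell| \big\|_{L^\infty} \leq \ell^{-1} \big\| 1 - |u_\ell| \big\|_{L^2} + \ell \| \nabla u_\ell \|_{L^\infty} \leq \frac{\nu}{L} + \omega(\ell).
$$
We fix $L = L(\nu_0)$ so that the right-hand side is at most $1/2$. Then $u_\ell = |u_\ell| e^{i \phi}$ on $\R^2$, with $|\nabla \phi| \leq 2 |\nabla u_\ell|$. Finally, $|u - e^{i \phi}| \leq 2 |u - u_\ell| + |1 - |u||$, and the $L^2$-norm of this function is at most $C L^2 \nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:current}]
From $j(\Psi) = \langle i \Psi, \nabla_A \Psi \rangle + |\Psi|^2 A$, we get
\begin{equation}
\label{eq:p}
p = \langle i \Psi, \nabla_A \Psi \rangle - \langle i V, \nabla_A V \rangle = \langle i \Psi, \nabla_A \eps \rangle + \langle i \eps, \nabla_A V \rangle.
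\end{equation}
Since $|\Psi| \leq 1 + |n|^{1/2}$ and $|\nabla_A V| \leq C \langle x \rangle^{-3}$, statement $(i)$ follows from~\eqref{eq:hardy} and H\"older's inequality.

Set $\tilde \eps := \gamma \eps e^{- i \theta}$ and $u := 1 + \tilde \eps$. Outside $B_1$, we have $\Psi = (\rho + \tilde \eps) e^{i \theta}$ and $p = j(\rho + \tilde \eps)$. In this region,
$$
1 - |u|^2 = n - 2 (1 - \rho) \operatorname{Re} \tilde \eps, \qquad |p - j(u)| \leq (1 - \rho) |\nabla \tilde \eps| + \rho' |\tilde \eps|.
$$
In $B_1$, we use that $|1 - |u|| \leq |\eps|$ and $\| \eps \|_{H^1(B_1)} \leq C D$. By~\eqref{eq:decay} and~\eqref{eq:hardy}, we obtain
$$
\| \nabla u \|_{L^2} + \big\| 1 - |u| \big\|_{L^2} + \| p - j(u) \|_{L^1} \leq C D.
$$
Lemma~\ref{lem:lift} gives $u = e^{i \phi} + w$, with $\| \nabla \phi \|_{L^2} + \| w \|_{L^2} \leq C D$. Statement $(ii)$ now follows from the identity
$$
j(u) = \nabla \Phi + \big\langle i w, \nabla (u + e^{i \phi}) \big\rangle, \quad \text{where} \quad \Phi := \phi + \langle i e^{i \phi}, w \rangle.
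$$

For $L \geq 1$, let $\phi_L := \int \beta_L \phi$. By Poincar\'e's inequality, $\int \beta_L (|\phi - \phi_L| + |w|) \leq C D$. Hence
$$
\int \beta_L u = e^{i \phi_L} + O(D) \quad \text{and} \quad \int \beta_L \Phi = \phi_L + O(D).
$$
The case $L = 1$ shows that $e^{i \phi_1} = 1 + O(D)$. Since $A \cdot Y_R = 0$, we infer from $(ii)$ and~\eqref{eq:divY} that
$$
\frac{1}{2 \pi} \int m \cdot Y_R = \int (\beta_{2R} - \beta) \Phi + O(D) = \phi_{2R} - \phi_1 + O(D).
$$
The exponential in $(iii)$ is therefore equal to $\int \beta_{2R} u + O(D)$. This is the claim, because $\gamma = 1$ on the support of $\beta_{2R}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
It is enough to obtain the conclusion along a subsequence. Estimate~\eqref{eq:Fstar} relies only on Proposition~\ref{prop:center} and Theorem~\ref{thm:A} $(i)$. It allows us to translate the functions $\Psi_k$ so that $d_E(V, \Psi_k) \leq D_0$ for some $D_0$. By (P2) in Appendix~\ref{sec:app}, we may assume that $\Psi_k \rightharpoonup \Psi$ in $H$, that $\langle x \rangle^{-2} (\Psi_k - \Psi) \to 0$ in $L^2$, and that $\eta(\Psi_k) \rightharpoonup \eta(\Psi)$ in $L^2$. The limit belongs to $E$, and $d_E(V, \Psi) \leq D_0$.

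Let $\psi$ be any of these functions, and let $p = \nabla \Phi + q$ be the corresponding field in Lemma~\ref{lem:current}. Outside $B_1$, we have $j(\psi) - A = \nabla \Phi + q - \eta(\psi) A$. The integral of $A \cdot \nabla \Phi$ on an annulus centered at the origin is zero. Thus, for $R' > R \geq 1$,
$$
\bigg| \int_{B_{R'} \setminus B_R} A \cdot \big( j(\psi) - A \big) \bigg| \leq \frac{C(D_0)}{R}.
$$
For fixed $R$, we also have $\int_{B_R} A \cdot j(\Psi_k) \to \int_{B_R} A \cdot j(\Psi)$. Passing to the limit in~\eqref{eq:EF}, we conclude that
$$
\lim_{k \to + \infty} \cF(\Psi_k) = \cF(\Psi) - \cE(\Psi).
$$
Now $\cE(\Psi) \geq 0$, while $\cF$ is weakly lower semi-continuous. Hence $\cE(\Psi) = 0$ and $\cF(\Psi_k) \to \cF(\Psi)$. The sequences $\nabla_A \Psi_k$ and $\eta(\Psi_k)$ then converge strongly in $L^2$, and $d_E(\Psi_k, \Psi) \to 0$ by~\eqref{eq:norms}. By Theorem~\ref{thm:A} $(i)$, $\Psi = e^{i \varphi} V^a$ for some $a$ and $\varphi$. As translations are continuous on $E$, we obtain $\dorb(\Psi_k) \to 0$.
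\end{proof}

\section{Almost conserved quantities - Proof of Proposition~\ref{prop:conserved}}
\label{sec:conserved}

We use the local conservation laws of~\eqref{eq:GP},
\begin{equation}
\label{eq:laws}
\partial_t \eta = 2 \dv j, \qquad \partial_t j = \nabla \Big( \eta - \frac12 \Delta \eta \Big) - \dv S,
\end{equation}
where $S_{kl}(\Psi) := 2 \langle \partial_k \Psi, \partial_l \Psi \rangle + \frac12 \eta(\Psi)^2 \delta_{kl}$. They follow from a direct computation for regular solutions, and extend to all solutions in the sense of distributions by (P4). The quantities $\eta$, $j$ and $S$ are continuous in time with values in $L^1 + L^\infty$, so that Schwartz test functions are allowed.

In the setting of Lemma~\ref{lem:current}, we insert $\nabla \Psi = \nabla_A \Psi + i A \Psi$ in the definition of $S$ and use~\eqref{eq:p}. This gives
\begin{equation}
\label{eq:stress}
S(\Psi) - S(V) = 2 (A \otimes p + p \otimes A) + S', \qquad \| S' \|_{L^1} \leq C D.
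\end{equation}
Indeed, $|S'| \leq C |\nabla_A \eps| (|\nabla_A \eps| + |\nabla_A V|) + C |n| (|n| + \eta(V) + |A|^2)$.

The function $\cF(\Psi_t)$ is locally bounded in time. By Lemma~\ref{lem:centers} $(i)$, the number $\alpha := \sup_{|t| \leq T} |a(t)|$ is therefore finite. We set $R := \max \{ T, 2 \alpha, R_0 \}$, where $R_0$ is a universal constant chosen below. From now on, $|t| \leq T$ and $a = a(t)$.

\medskip
\noindent \textbf{Step 1.} \emph{The position.}
Let $\zeta_k := x_k \chi_R$ for $k = 1, 2$, and
$$
I_k(\Psi) := - \frac{1}{2 \pi} \int \nabla^\perp \zeta_k \cdot j(\Psi).
$$
We apply~\eqref{eq:laws} to $\Psi_t$ and to the stationary solution $V^a$. Since $\nabla^\perp \zeta_k$ is divergence-free,
$$
\frac{d}{dt} I_k(\Psi_t) = - \frac{1}{2 \pi} \int \nabla \nabla^\perp \zeta_k : \big( S(\Psi_t) - S(V^a) \big).
$$
The second derivatives of $\zeta_k$ are $O(1/R)$ and supported in $\{ R \leq |x| \leq 2 R \}$. On this annulus $|A^a| \leq 2/R$, so the $L^2$ and $L^4$ norms of $A^a$ there are bounded. By~\eqref{eq:stress} and Lemma~\ref{lem:current} $(i)$, the derivative is $O(D/R)$. Hence
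\begin{equation}
\label{eq:I}
|I_k(\Psi_t) - I_k(\Psi_0)| \leq C D.
\end{equation}

We now evaluate $I_k$. The vorticity $\varpi := (2 \pi)^{-1} \curl j(V) = \rho \rho' / (\pi r)$ is radial, has integral $1$, and is $O(\langle x \rangle^{-4})$. As $\zeta_k$ is odd,
$$
I_k(V^a) - a_k = \int \big( \zeta_k(x + a) - \zeta_k(x) - a_k \big) \varpi(x) \, dx = O \Big( \frac{|a|}{R^2} \Big),
$$
because the bracket is $O(|a|)$ and vanishes in $B_{R/2}$. By Lemma~\ref{lem:current} $(ii)$, the field $m_t + n_t A^a$ is a gradient up to an error $O(D)$ in $L^1$. Therefore
$$
I_k(\Psi_t) - I_k(V^a) = \frac{1}{2 \pi} \int n_t \, \nabla \zeta_k \cdot Y^a + O(D).
$$
The difference between $\nabla \zeta_k \cdot Y^a$ and the $k$-th component of $Y_R^a$ vanishes for $|x - a| \leq R/2$ and for $|x| \geq 3 R$. It is $O(1/R)$ elsewhere, hence bounded in $L^2$. Going back to~\eqref{eq:I}, we obtain
\begin{equation}
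\label{eq:aR}
\big| a(t) + \Xi_R(t) - \Xi_R(0) \big| \leq C D + \frac{C_1 \alpha}{R^2},
\end{equation}
where $C_1$ is universal. We choose $R_0 := (2 C_1)^{1/2}$. Taking the supremum in $t$ and using~\eqref{eq:XiTheta}, we find $\alpha \leq C D \sqrt{\log(2 R)}$. In particular $R \leq T + R_0 + C \sqrt{\log(2 R)}$, and consequently
\begin{equation}
\label{eq:RT}
T \leq R \leq C T, \qquad \frac{\alpha}{R} \leq C D.
\end{equation}
By~\eqref{eq:Gamma} and~\eqref{eq:Y}, it follows that $|\Xi_R - \Xi_T| + |\Theta_R - \Theta_T| \leq C D$. The estimate for the position then results from~\eqref{eq:aR}.

\medskip
\noindent \textbf{Step 2.} \emph{The phase.}
Let $\psi := \beta_{2R} e^{- i \theta}$ and $Z(t) := \int \Psi_t \psi$. The function $\psi$ is supported in $\{ R \leq |x| \leq 2 R \}$, and $|\nabla^k \psi| \leq C R^{- 2 - k}$ for $k \leq 2$. At the time $t$, write $\Psi_t = e^{i \varphi} (V + \eps)^a$. Subtracting the equation for $e^{i \varphi} V^a$ from~\eqref{eq:GP}, we get
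$$
- i Z'(t) = e^{i \varphi} \int \eps^a \big( \Delta \psi + \eta(V^a) \psi \big) + \int n_t \Psi_t \psi.
$$
By~\eqref{eq:hardy}, the first term is at most
$$
C R^{-4} \int_{B_{3R}} |\eps| \leq C R^{-1} \| \langle x \rangle^{-2} \eps \|_{L^2} \leq \frac{C D}{R}.
$$
The second one obeys the same bound, since $|\Psi_t| \leq 1 + |n_t|^{1/2}$. Thus $|Z(t) - Z(0)| \leq C D$.

Next, $|\psi(\cdot + a) - \psi| \leq C |a| R^{-3} \mathbf{1}_{B_{3R}}$ and $\int_{B_{3R}} |V + \eps| \leq C R^2$. Using~\eqref{eq:RT} and then Lemma~\ref{lem:current} $(iii)$, we obtain
$$
e^{- i \varphi} Z(t) = \int (V + \eps) \psi + O(D) = c_R - 1 + e^{i \Theta_R(t)} + O(D),
$$
where $c_R := \int \rho \beta_{2R}$. We have $c_R \geq \rho(1)$ and $1 - c_R = O(R^{-2})$. In view of~\eqref{eq:XiTheta}, the product $(1 - c_R)(e^{i \Theta_R(t)} - 1)$ is $O(D)$, so that
$$
Z(t) = c_R \, e^{i (\varphi(t) + \Theta_R(t))} + O(D).
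$$
We compare the times $t$ and $0$, and replace $\Theta_R$ by $\Theta_T$, to complete the proof. \qed

\section{Dispersion of long waves - Proof of Proposition~\ref{prop:waves}}
\label{sec:waves}

Set $\tau := \min \{ T, r^{4/3} \}$. The interval $[0, T]$ is covered by at most $2 T / \tau$ intervals of length $\tau$, so it suffices to bound the mean of $\Gamma_t(f_r^b)^2$ on one such interval, uniformly in $b$. After a translation in time and space and a phase shift, we may assume that this interval is $[0, \tau]$.

On this interval, we measure the perturbation from the fixed vortex $V$:
$$
\tilde n := \eta(\Psi_t) - \eta(V), \qquad \tilde m := j(\Psi_t) - j(V), \qquad \tilde S := S(\Psi_t) - S(V).
$$
Let $D_r := D \sqrt{\log(2 + r)}$. By~\eqref{eq:increment}, $|a(t)| \leq C D_r$ on $[0, \tau]$. The gradients of $\eta(V)$, $j(V)$ and $S(V)$ are $O(\langle x \rangle^{-2})$, hence belong to $L^{4/3}$. Using also~\eqref{eq:stress}, Lemma~\ref{lem:current} $(i)$ and the fact that $A \in L^4 \cap L^\infty$, we obtain
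\begin{equation}
\label{eq:tilde}
\| \tilde n - n_t \|_{L^{4/3}} + \| \tilde m - m_t \|_{L^{4/3}} + \| \tilde S \|_{L^1 + L^{4/3}} \leq C D_r.
\end{equation}

The field $(\chi_2 - \chi) x / |x|^2$ is the gradient of a radial function $g \in C_c^\infty(\R^2)$, and $f_r = \nabla g_r$ with $g_r := g(\cdot / r)$. In particular $\| f_r \|_{L^4} \leq C r^{-1/2}$. By~\eqref{eq:tilde} and the first equation in~\eqref{eq:laws},
\begin{equation}
\label{eq:reduce}
\Gamma_t(f_r^b) \leq \Big| \int \tilde n \, \nabla g_r^b \Big| + \frac12 \Big| \frac{d}{dt} \int \tilde n \, g_r^b \Big| + C D_r r^{-1/2}.
\end{equation}

Let $\Omega(\xi) := |\xi| (2 + |\xi|^2)^{1/2}$, and denote the corresponding Fourier multiplier by the same letter. Equations~\eqref{eq:laws} give $\partial_t^2 \tilde n + \Omega^2 \tilde n = - 2 \dv \dv \tilde S$. Hence, in the sense of tempered distributions,
$$
\tilde n(t) = \cos(t \Omega) n_0 + 2 \frac{\sin(t \Omega)}{\Omega} \dv m_0 - 2 \int_0^t \frac{\sin((t - s) \Omega)}{\Omega} \dv \dv \tilde S(s) \, ds.
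$$
All the multipliers in this formula are smooth and preserve the Schwartz class. We insert the formula and its time derivative in~\eqref{eq:reduce}, and use $|\xi| \leq \Omega(\xi)$. The quantities to be estimated become finite sums of terms
$$
P(t) = \int e^{\pm i t \Omega} \sigma \hat F \, d\xi \qquad \text{and} \qquad Q(t) = \int_0^t \int e^{\pm i (t - s) \Omega} \, |\xi| \, \sigma \, \widehat{\tilde S_{kl}}(s) \, d\xi \, ds.
$$
Here $F$ is $n_0$ or a component of $m_0$. The symbols $\sigma$ do not depend on time and, since $r \geq 1$,
$$
|\sigma(\xi)| \leq C \Omega(\xi) |\hat g_r(\xi)| \leq C r \langle r \xi \rangle^{-4}.
$$
In particular,
$$
\sup_\xi |\xi| |\sigma|^2 \leq C r, \qquad \| \sigma \|_{L^{4/3}} \leq C r^{-1/2}, \qquad \big\| |\xi| \sigma \big\|_{L^1} + \big\| |\xi| \sigma \big\|_{L^{4/3}} \leq C r^{-3/2}.
$$

By~\eqref{eq:tilde} and the Hausdorff-Young inequality, $|Q(t)| \leq C D_r \tau r^{-3/2}$. For $P$, we split $F = F_1 + F_2$ with $\| F_1 \|_{L^2} + \| F_2 \|_{L^{4/3}} \leq C D$. The contribution of $F_2$ is at most $C D r^{-1/2}$, again by the Hausdorff-Young inequality. For $F_1$, we pass to polar coordinates and take $\Omega$ as the radial variable. Since $d\Omega / d|\xi| \geq \sqrt2$, Plancherel's theorem in time gives the classical local smoothing bound
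$$
\int_\R \Big| \int e^{\pm i t \Omega} \sigma \hat F_1 \, d\xi \Big|^2 dt \leq C \sup_\xi \big( |\xi| |\sigma|^2 \big) \| F_1 \|_{L^2}^2 \leq C r D^2.
$$
Collecting these estimates, we find
$$
\frac{1}{\tau} \int_0^\tau \Gamma_t(f_r^b)^2 \, dt \leq C D^2 \bigg( \frac{r}{\tau} + \Big( \frac1r + \frac{\tau^2}{r^3} \Big) \log(2 + r) \bigg).
$$
By the choice of $\tau$, we have $r / \tau \leq r / T + r^{-1/3}$ and $\tau^2 r^{-3} \leq r^{-1/3}$. The proposition follows. \qed

\appendix
\numberwithin{lem}{section}

\section{Properties of the vortex and of the function spaces}
\label{sec:app}

The following facts are established in the appendices of~\cite{GPS}.

\begin{itemize}
\item[(P1)] We have $|\nabla^k V| \leq C \langle x \rangle^{-k}$ for $k = 1, 2$ and, as $r \to + \infty$,
\begin{equation}
\label{eq:decay}
1 - \rho(r)^2 = r^{-2} + O(r^{-4}), \qquad \rho'(r) = O(r^{-3}).
\end{equation}
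\item[(P2)] For $s > 1$, the map $\psi \mapsto \langle x \rangle^{-s} \psi$ is compact from $H$ to $L^2$. For $\Psi \in E$, the map $w \mapsto \Psi + w$ is continuous from $H^1$ to $E$.
\item[(P3)] For $|a| \leq 1$ and $\psi \in H$, we have $\| \psi^a \|_H \leq C \| \psi \|_H$ and $d_E(V, V^a) \leq C |a|$.
\item[(P4)] Any $\Psi_0 \in E$ belongs to $U + H^1$ for a smooth bounded function $U \in E$ such that~\eqref{eq:GP} is globally well-posed in $U + H^k$ for every integer $k \geq 1$.
\end{itemize}

We now relate $H$ and $E$ to the functional $\cF$.

\begin{lem}
\label{lem:norms}
Any $\psi \in H$ satisfies
\begin{equation}
\label{eq:norms}
\big| \| \psi \|_H - \| \nabla_A \psi \|_{L^2} \big| \leq C \| \langle x \rangle^{-2} \psi \|_{L^2}
\end{equation}
and
\begin{equation}
\label{eq:hardy}
\| \nabla_A \psi \|_{L^2} + \| \langle x \rangle^{-3/2} \psi \|_{L^2} \leq C \| \psi \|_H.
\end{equation}
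A function $\Psi \in H^1_{\rm loc}$ is in $E$ if and only if $\cF(\Psi)$ is finite, and then~\eqref{eq:dF} holds.
\end{lem}

\begin{proof}
For $\psi \in H^1_{\rm loc}$, we have
$$
\nabla (\psi \bar V) = \bar V \nabla_A \psi + \psi \overline{\nabla_A V}, \qquad \sqrt{1 - \rho^2} \, \nabla \psi = \sqrt{1 - \rho^2} \, \nabla_A \psi + i \sqrt{1 - \rho^2} \, A \psi.
$$
The squared moduli of the first terms in the two right-hand sides add up to $|\nabla_A \psi|^2$. The second terms are $O(\langle x \rangle^{-2} |\psi|)$ by~\eqref{eq:decay}. This proves~\eqref{eq:norms}, and~\eqref{eq:hardy} follows by (P2). For the last statement, we use in addition that $|\Psi| \leq 1 + |\eta(\Psi)|^{1/2}$, so that $\| \langle x \rangle^{-2} \Psi \|_{L^2} \leq C (1 + \| \eta(\Psi) \|_{L^2}^{1/2})$.
\end{proof}

Finally, we compare two choices of center.

\begin{lem}
\label{lem:centers}
Let $\Psi \in E$, $a \in \R^2$ and $\varphi \in \R$.

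\noindent $(i)$ If $\cF(\Psi) \leq N$ and $\cF(\Psi(\cdot + a)) \leq N$, then $|a|$ is bounded in terms of $N$.

\noindent $(ii)$ If $d_E(V, e^{- i \varphi} \Psi(\cdot + a)) \leq D \leq D_0$, then
$$
c \min \{ 1, |a| \} - D \leq d_E(V, \Psi) \leq C \big( D + |a| + |e^{i \varphi} - 1| \big),
$$
where $c > 0$ is universal and $C$ depends only on $D_0$.
\end{lem}

\begin{proof}
We have $\nabla_A \Psi - (\nabla - i A^a) \Psi = i (A^a - A) \Psi$, and
\begin{equation}
\label{eq:AA}
\Big| \| (A^a - A) \Psi \|_{L^2}^2 - \| A^a - A \|_{L^2}^2 \Big| \leq 4 \| A \|_{L^4}^2 \| \eta(\Psi) \|_{L^2}.
\end{equation}
In case $(i)$, the norm $\| A^a - A \|_{L^2}$ is thus bounded in terms of $N$. Since $A \notin L^2$, Fatou's lemma shows that this norm tends to infinity with $|a|$. This proves $(i)$.

The upper bound in $(ii)$ follows from (P3) and the triangle inequality when $|a| \leq 1$. When $|a| \geq 1$, estimate~\eqref{eq:AA} gives $\| \nabla_A \Psi \|_{L^2} \leq C + |a| \, \| \nabla A \|_{L^2}$, and we apply~\eqref{eq:dF}. For the lower bound, note that
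$$
d_E(V, \Psi) \geq \| \eta(V^a) - \eta(V) \|_{L^2} - D.
$$
The norm on the right is a continuous function of $a$, positive for $a \neq 0$. It is equivalent to $|a| \, \| \partial_1 \eta(V) \|_{L^2}$ as $a \to 0$, and it has a positive limit at infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y.~Aharonov and A.~Casher. Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field. \emph{Phys. Rev. A}, 19:2461--2462, 1979.

\bibitem{BBH} F.~Bethuel, H.~Brezis, and F.~H\'elein. \emph{Ginzburg-Landau vortices}. Birkh\"auser, Boston, 1994.

\bibitem{BDS} F.~Bethuel, R.~Danchin, and D.~Smets. On the linear wave regime of the Gross-Pitaevskii equation. \emph{J. Anal. Math.}, 110:297--338, 2010.

\bibitem{BJS} F.~Bethuel, R.~L. Jerrard, and D.~Smets. On the NLS dynamics for infinite energy vortex configurations on the plane. \emph{Rev. Mat. Iberoam.}, 24:671--702, 2008.

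\bibitem{BS} F.~Bethuel and D.~Smets. A remark on the Cauchy problem for the 2D Gross-Pitaevskii equation with nonzero degree at infinity. \emph{Differential Integral Equations}, 20:325--338, 2007.

\bibitem{CM} D.~Chiron and M.~Mari\c{s}. Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{Arch. Ration. Mech. Anal.}, 226:143--242, 2017.

\bibitem{CJ} J.~E. Colliander and R.~L. Jerrard. Vortex dynamics for the Ginzburg-Landau-Schr\"odinger equation. \emph{Int. Math. Res. Not.}, 1998(7):333--358, 1998.

\bibitem{CGP} C.~Collot, P.~Germain, and E.~Pacherie. Estimates for the Gross-Pitaevskii equation linearized around a vortex. arXiv:2503.02953, 2025.

\bibitem{DFK} M.~del Pino, P.~Felmer, and M.~Kowalczyk. Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality. \emph{Int. Math. Res. Not.}, 2004(30):1511--1527, 2004.

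\bibitem{Ger} P.~G\'erard. The Gross-Pitaevskii equation in the energy space. In \emph{Stationary and time dependent Gross-Pitaevskii equations}, volume 473 of \emph{Contemp. Math.}, pages 129--148. Amer. Math. Soc., 2008.

\bibitem{GPS} P.~Gravejat, E.~Pacherie, and D.~Smets. On the stability of the Ginzburg-Landau vortex. \emph{Proc. Lond. Math. Soc.}, 125:1015--1065, 2022.

\bibitem{Jer} R.~L. Jerrard. Lower bounds for generalized Ginzburg-Landau functionals. \emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem{JS} R.~L. Jerrard and D.~Spirn. Refined Jacobian estimates for Ginzburg-Landau functionals. \emph{Indiana Univ. Math. J.}, 56:135--186, 2007.

\bibitem{LX} F.-H. Lin and J.~X. Xin. On the incompressible fluid limit and the vortex motion law of the nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 200:249--274, 1999.

\bibitem{LZ} Y.~Liu and L.~Zhao. Global minimizers of the Ginzburg-Landau equation. arXiv:2612.24720, 2026.

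\bibitem{LSS} J.~L\"uhrmann, W.~Schlag, and S.~Shahshahani. On the Gross-Pitaevskii evolution linearized around the degree-one vortex. arXiv:2503.07345, 2025.

\bibitem{Mir} P.~Mironescu. Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 323:593--598, 1996.

\bibitem{San} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.}, 152:379--403, 1998.

\end{thebibliography}

\end{document}
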